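\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the sharp threshold\\ for loose Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Frieze and P\'erez-Gim\'enez that, for $r\geq 3$ and $(r-1)\mid n$, a random $r$-uniform hypergraph with $n$ vertices and at least $(1+\eps)n\log n/r$ edges w.h.p.\ has a loose Hamilton cycle. We use neither Kahn's theorem on Shamir's problem nor the entropy method behind it. In fact the same argument proves Kahn's theorem.
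\end{abstract}

\section{Introduction}

A random graph becomes Hamiltonian as soon as its minimum degree allows, see \cite{AKS}, \cite{Boll} and \cite{KS}. For loose cycles in hypergraphs the corresponding results are recent, and their proofs are much longer.

Fix $r\geq 3$, and let $H_{n,m}$ be the hypergraph on $[n]$ whose edges are a uniformly random $m$-subset of $\binom{[n]}{r}$. Suppose that $\ell=n/(r-1)$ is an integer. A {\em loose Hamilton cycle} consists of the $\ell$ edges
\[
\{v_{i(r-1)},v_{i(r-1)+1},\ldots,v_{(i+1)(r-1)}\},\qquad 0\leq i<\ell,
\]
where $v_0,\ldots,v_{n-1}$ is an ordering of $[n]$ and $v_n=v_0$. We write w.h.p.\ for ``with probability $1-o(1)$ as $n\to\infty$''.

The threshold for such a cycle has order $m=n\log n$, see Frieze \cite{F}, Dudek and Frieze \cite{DF}, Dudek, Frieze, Loh and Speiss \cite{DFLS}, Ferber \cite{Fe}, and Frankston, Kahn, Narayanan and Park \cite{FKNP}. Frieze and P\'erez-Gim\'enez \cite{FP} found the constant, and our purpose is to give a simple proof of their result.

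\begin{theorem}\label{main}
Fix $r\geq 3$ and $\eps>0$. If $(r-1)\mid n$ and $m\geq (1+\eps)n\log n/r$, then $H_{n,m}$ has a loose Hamilton cycle w.h.p.
\end{theorem}

The constant cannot be lowered, because of isolated vertices.

The earlier proofs that we know both rework the entropy and edge-deletion argument with which Kahn \cite{K1}, building on Johansson, Kahn and Vu \cite{JKV}, found the sharp threshold for perfect matchings (Shamir's problem). In \cite{FP} it supplies several independent perfect matchings. A cycle is then obtained from a contiguity theorem \cite{Contig} and the theorem of Altman, Greenhill, Isaev and Ramadurai \cite{AGIR} on random regular hypergraphs, and Friedgut's theorem \cite{Fr} is used to remove a divisibility condition. Le\'on and Liu \cite{LL} adapt Kahn's argument directly to cycles and obtain the stronger hitting time result. (Their paper treats $r=3$, and an accompanying formalisation covers all $r\geq3$.) We need none of these results.

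As in \cite{FP}, we pass to the $d$-out hypergraph $\hat H_{n,d}$. Here each vertex chooses $d$ edges containing it, and all $nd$ choices are uniform and independent. Most of the paper is the proof of the following.

\begin{theorem}\label{out}
Fix $r\geq 3$ and $c>0$. If $(r-1)\mid n$ and $d=\lfloor c\log n\rfloor$, then $\hat H_{n,d}$ has a loose Hamilton cycle w.h.p.
\end{theorem}

We keep a loose Hamilton cycle of the complete hypergraph, and reduce in rounds the number of its edges that are missing from the random hypergraph. This is the fragmentation scheme of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and of \cite{FKNP}. There, a round spends $O(n)$ random edges to gain a constant factor, so $O(n\log n)$ edges are needed in all. Our main observation is that if each vertex of a missing edge also receives $k\to\infty$ random edges of its own, then a round gains an unbounded factor (Lemma \ref{reduce}). Thus $o(\log n)$ rounds are enough. Between rounds we move the missing edges, so that no vertex is asked for its $k$ edges in two different rounds.

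\section{Proof of Theorem \ref{main}}

Write $\cK=\binom{[n]}{r}$, $N=\binom nr$ and $D=\binom{n-1}{r-1}=rN/n$. Theorem \ref{main} is immediate from Theorem \ref{out} and the next lemma. The lemma is a version of \cite[Theorem 4]{FP}, for which we give a different proof using exponential clocks.

\begin{lemma}\label{couple}
For every $\eps>0$ there is $c>0$ such that, if $d=\lfloor c\log n\rfloor$ and $m\geq(1+\eps)n\log n/r$, then there is a coupling in which $\hat H_{n,d}\subseteq H_{n,m}$ w.h.p.
\end{lemma}

\begin{proof}
Give each $e\in\cK$ a clock that rings at the points of a Poisson process of rate $1/D$, independently for different edges. Let $T_e$ be the first point of this process. The $m$ edges with the smallest $T_e$ form $H_{n,m}$. Put $\tau=(1+\eps/2)\log n$. The number of edges with $T_e\leq\tau$ is binomial with mean at most $N\tau/D=\tau n/r$. So w.h.p.\ it is at most $m$, and then all of these edges belong to $H_{n,m}$.

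Initially all the clocks are stopped at $0$. To make a choice for a vertex $v$, run the clocks of the $D$ edges containing $v$ until one of them rings, choose that edge, and stop the clocks again. Do this $d$ times for each vertex. By memorylessness, each chosen edge is uniform among the edges containing its vertex, each waiting time is exponential with mean $1$, and all of these random variables are independent. In particular the choices form $\hat H_{n,d}$.

The final reading $S_e$ of the clock of $e$ is a sum of $rd$ waiting times, and $T_e\leq S_e$ if $e$ was chosen. Fix $\theta<1$ with $\theta(1+\eps/2)>1$. If $c$ is small enough then, for some constant $\eta>0$,
\[
\Pr(S_e>\tau)\leq \ee^{-\theta\tau}\,\E\,\ee^{\theta S_e}=n^{-\theta(1+\eps/2)}(1-\theta)^{-rd}\leq n^{-1-\eta}.
\]
The waiting times are independent of the choices, so we may take a union bound over just the chosen edges, of which there are at most $nd$. Hence w.h.p.\ every chosen edge has $T_e\leq\tau$.
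\end{proof}

\section{Cycles with few missing edges}

\paragraph{Notation.} From now on $n$ is large, an {\em edge} is any member of $\cK$, and a {\em cycle} is a loose Hamilton cycle in $\cK$, viewed as a set of $\ell$ edges. In a cycle, each vertex lies in at most two edges, and each edge meets three edges, counting itself. A {\em random edge} is a uniform member of $\cK$, and a {\em random edge at $v$} is a uniform edge containing $v$. In unions and intersections, a sequence stands for its set of terms.

\subsection{Random lists}

The first lemma is the basic step of \cite{ALWZ} and \cite{FKNP} in the setting of a product space, where it is particularly easy. The idea of hiding a member of the family among the random samples is made explicit by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

\begin{lemma}\label{lists}
Let $\Omega=\prod_{i\in I}\Omega_i$ be a finite product of nonempty finite sets, let $A\subseteq\Omega$ and let $t>0$. Let $x$ be uniform in $\Omega$ and let $L_i$ be a list of $k$ uniform elements of $\Omega_i$, all choices being independent. Say that $x$ is {\em stuck} if $x\in A$ and there is no $z\in A$ such that
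\[
z_i\in L_i\cup\{x_i\}\text{ for all }i,\qquad\text{and}\qquad z_i\notin L_i\text{ for fewer than $t$ indices }i.
\]
Then $\Pr(x\text{ is stuck})\leq 2^{|I|}k^{-t}$.
\end{lemma}

\begin{proof}
For each $i$, first draw $k+1$ independent uniform elements $y_{i,0},\ldots,y_{i,k}$ of $\Omega_i$. Then pick $J_i\in\{0,\ldots,k\}$ uniformly, put $x_i=y_{i,J_i}$, and let the other $k$ elements form $L_i$. Condition on all the $y_{i,j}$. We may assume that some indices $j_i$ give a point $z=(y_{i,j_i})_{i\in I}$ of $A$, since otherwise $x\notin A$. Fix such indices. Now $z_i\in L_i$ unless $J_i=j_i$, in which case $z_i=x_i$. So if $x$ is stuck then $J_i=j_i$ for at least $t$ indices $i$. This has probability at most $2^{|I|}(k+1)^{-t}$.
\end{proof}

\begin{lemma}\label{fresh}
Let $C$ be a cycle, let $W$ be a sequence of $k\ell$ independent random edges and let $t>0$. With probability at least $1-\ee^{2n}k^{-t}$, the set $C\cup W$ contains a cycle with fewer than $t$ edges outside $W$.
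\end{lemma}

\begin{proof}
By symmetry the probability $\pi$ of failure is the same for every $C$. Let $A\subseteq\cK^\ell$ consist of the sequences whose terms, in any order, form a cycle. There are $n!/(2\ell\,(r-2)!^\ell)$ cycles. Using $N^\ell\leq n^{n+\ell}/r!^\ell$ and $j!\geq(j/\ee)^j$, we get
\[
\frac{|A|}{N^\ell}\geq\frac{n!}{n^n}\cdot\frac{\ell!}{n^\ell}\cdot\frac{(r(r-1))^\ell}{2\ell}\geq \ee^{-n}\,\frac{(r/\ee)^\ell}{2\ell}\geq\ee^{-n}.
\]
Split $W$ into $\ell$ lists of length $k$ and apply Lemma \ref{lists}. If $x\in A$ and the conclusion fails for the cycle formed by $x$, then $x$ is stuck. Hence $\ee^{-n}\pi\leq 2^\ell k^{-t}$, and the lemma follows.
\end{proof}

\subsection{Reducing the number of missing edges}

We use one switching, which shares out the vertices of an edge among $r$ new edges. It is built on the usual exchange of three edges in a Hamilton cycle.

\begin{lemma}\label{switch}
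Let $f,e_1,\ldots,e_{r-1}$ be pairwise disjoint edges of a cycle. Their union can be partitioned into edges $h_v$, $v\in f$, with $v\in h_v$, so that replacing $f,e_1,\ldots,e_{r-1}$ by the $h_v$ gives a cycle.
\end{lemma}

\begin{proof}
Orient the cycle and relabel so that $e_0=f,e_1,\ldots,e_{r-1}$ occur in this order. Let $a_i$ and $b_i$ be the first and last vertices of $e_i$, and call its other vertices {\em inner}. Removing these edges leaves loose paths $P_i$ from $b_i$ to $a_{i+1}$, with indices modulo $r$. The $r$ pairs
\[
a_0b_1,\qquad a_2b_0,\qquad a_1b_2,\qquad a_ib_i\quad(3\leq i<r)
\]
join the paths in the cyclic order $P_1,P_0,P_2,\ldots,P_{r-1}$. The first two pairs each contain one vertex of $f$. Add one inner vertex of $f$ to each of the other $r-2$ pairs, using each once. Then distribute the inner vertices of $e_1,\ldots,e_{r-1}$ so that all $r$ sets have size $r$.
\end{proof}

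Put $\lambda=\lceil\ee^{6r}\rceil$ and $M=\lambda\ell=O(n)$. The next lemma is the heart of the proof. Like a step in Kahn's argument \cite{K1}, it compares a random hypergraph with the result of deleting a few of its edges.

\begin{lemma}\label{reduce}
There is a constant $B=B(r)$ with the following property. Let $C$ be a cycle, let $F\subseteq C$ have size $s\leq\ell/(12r)$, and let $t>0$. Let $W$ be a sequence of $M$ random edges. For each pair $(f,v)$ with $v\in f\in F$, let $L_{f,v}$ be a list of $k$ random edges at $v$, and let $L$ be the union of these lists. All choices are independent. Then, with probability at least $1-\ee^{-n}-B^sk^{-t}$, some cycle has fewer than $t$ edges outside $(C\sm F)\cup W\cup L$.
\end{lemma}

\begin{proof}
For a fixed sequence $U$ of edges, call $L$ {\em bad for $U$} if every cycle has at least $t$ edges outside $(C\sm F)\cup U\cup L$, and let $\beta(U)$ be the probability of this. Deleting terms from $U$ cannot decrease $\beta(U)$. We have to bound $\E\,\beta(W)$.

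Call $W\in\cK^M$ {\em rich} if $C\cup W$ contains a cycle with more than $\ell/2$ edges in $W$, and fix one such cycle $C_W$ for each rich $W$. By Lemma \ref{fresh}, $W$ fails to be rich with probability at most $\ee^{2n}\lambda^{-\ell/2}\leq\ee^{-n}$. Fix $F'\subseteq F$, put $j=|F'|$, and let $\cW$ be the set of rich $W$ with $C_W\cap F=F'$. We will show that
\begin{equation}\label{goal}
N^{-M}\sum_{W\in\cW}\beta(W)\leq b^jk^{-t},\qquad\text{where }b=(r^2)!\,2^r(4\lambda r)^{r-1}.
\end{equation}
Summing over $F'$ then proves the lemma with $B=b+1$. If $j=0$ then $\beta(W)=0$ for all $W\in\cW$, so assume that $j\geq1$.

Let $I$ be the set of the $rj$ pairs $(f,v)$ with $v\in f\in F'$. Let $\Omega_{f,v}$ be the set of edges containing $v$, so that $\Omega=\prod_{i\in I}\Omega_i$ has size $D^{rj}$. For a sequence $U$ of edges, define
\[
A(U)=\{x\in\Omega:\ (C\sm F)\cup U\cup\{x_i:i\in I\}\text{ contains a cycle}\}.
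\]
Apply Lemma \ref{lists} to $A(U)$ and the lists $L_i$, $i\in I$. If $x\in A(U)$ and $L$ is bad for $U$, then $x$ is stuck. Since $x$ and $L$ are independent,
\begin{equation}\label{tradeoff}
|A(U)|\,\beta(U)\leq(2D)^{rj}k^{-t}.
\end{equation}

We now produce many pairs $(U,x)$ with $x\in A(U)$. Let $W\in\cW$ and $q=(r-1)j$. Choose in turn edges $e_1,\ldots,e_q\in C_W\cap W$, each disjoint from the earlier ones and from the edges of $F'$. At every step at most $3(j+q)=3rj\leq\ell/4$ edges of $C_W$ are excluded, so there are at least $(\ell/4)^q$ such sequences. Take the edges of $F'$ in a fixed order, and assign $e_1,\ldots,e_{r-1}$ to the first, the next $r-1$ terms to the second, and so on. Starting from $C_W$, apply Lemma \ref{switch} successively to each $f\in F'$ and its assigned edges, and let $x_{f,v}$ be the new edge $h_v$. Let $U\in\cK^{M-q}$ be obtained from $W$ by deleting the first occurrence of each of $e_1,\ldots,e_q$. Apart from the $x_{f,v}$, all edges of the final cycle lie in $(C\sm F)\cup U$. Thus
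\[
x\in A(U)\qquad\text{and}\qquad\beta(W)\leq\beta(U).
\]

A given pair $(U,x)$ arises from at most $(r^2)!^jM^q$ choices of $(W,e_1,\ldots,e_q)$. Indeed, the edges assigned to $f$ partition the known set $\bigcup_{v\in f}x_{f,v}\sm f$, which leaves at most $(r^2)!$ possibilities for each $f$. After this, $W$ is determined by the positions of the $q$ deleted terms. Therefore, by \eqref{tradeoff},
\[
\Bigl(\frac\ell4\Bigr)^q\sum_{W\in\cW}\beta(W)\leq (r^2)!^jM^q\sum_{U\in\cK^{M-q}}|A(U)|\,\beta(U)\leq (r^2)!^jM^qN^{M-q}(2D)^{rj}k^{-t}.
\]
Divide by $(\ell/4)^qN^M$. Since $M=\lambda\ell$ and $D^r/N^{r-1}=D(r/n)^{r-1}\leq r^{r-1}$, we obtain \eqref{goal}.
\end{proof}

\subsection{Moving a missing edge}

The last lemma is deterministic. It trades an edge that meets a small set $Z$ for a bounded number of edges that avoid $Z$, at the price of one new edge at each of its vertices.

\begin{lemma}\label{move}
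Let $C$ be a cycle, let $Z\subseteq[n]$ have size at most $\ell/(5r)$, and let $Y$ be the union of the edges of $C$ that meet $Z$. Suppose that $f\in C$ meets $Z$, and that $g_v$, $v\in f$, are pairwise disjoint edges with $g_v\cap Y=\{v\}$. Then there is a cycle consisting of the $g_v$, some edges of $C\sm\{f\}$, and at most $4r^2$ edges disjoint from $Z$.
\end{lemma}

\begin{proof}
We have $f\subseteq Y$ and $|Y|\leq 2r|Z|$. At most $2|Y|\leq4\ell/5$ edges of $C$ meet $Y$, so we can find $r-1$ pairwise disjoint edges of $C$ that avoid $Y$. Apply Lemma \ref{switch} to $f$ and these edges, obtaining a cycle $C'$ with new edges $h_v$. The set $S=\bigcup_{v\in f}(g_v\cup h_v)\sm f$ avoids $Y$ and has size at most $2r^2$. Take a permutation $\sigma$ of $[n]$ that fixes every vertex outside $S$ and maps $h_v\sm\{v\}$ onto $g_v\sm\{v\}$ for every $v\in f$.

The cycle $\sigma(C')$ consists of the edges $g_v=\sigma(h_v)$ and of edges $\sigma(e)$ with $e\in C\sm\{f\}$. If $e$ avoids $S$ then $\sigma(e)=e$. At most $2|S|\leq 4r^2$ edges $e\in C$ meet $S$. Each of these avoids $Z$, by the definition of $Y$, and hence so does $\sigma(e)\subseteq e\cup S$.
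\end{proof}

\section{Proof of Theorem \ref{out}}

Give each vertex $v$ an infinite sequence of random edges at $v$, all independent. The first $d$ terms of these sequences form $\hat H_{n,d}$. A {\em query} at $v$ reveals the next term of its sequence. Whenever we need a random edge of $\cK$, we make a query at a uniformly random vertex. An edge of the current cycle is {\em missing} if no query has yet revealed it. It suffices to find, w.h.p., a cycle with no missing edges while making at most $d$ queries at each vertex. Put
\[
k=\bigl\lceil\sqrt{\log n}\,\bigr\rceil,\qquad\delta=(\log k)^{-1/2},\qquad\text{so that }\delta\to0\text{ and }k^\delta\to\infty.
\]

\subsection{The procedure}

Start with any cycle and reveal $k\ell$ random edges. By Lemma \ref{fresh}, with probability at least $1-(\ee^2/k^\delta)^n=1-o(1)$ there is then a cycle with fewer than $\delta n$ missing edges. Take such a cycle and put $Z=\emptyset$. The set $Z$ will record the vertices that have supplied lists, and at the start of every round no missing edge will meet $Z$.

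While the current cycle $C$ has a nonempty set $F$ of missing edges, put $s=|F|$ and carry out the following round.

\begin{description}
\item[Step 1.] Reveal $W$ and the lists $L_{f,v}$ of Lemma \ref{reduce} by new queries, and add the vertices of the edges of $F$ to $Z$. Replace $C$ by a cycle with fewer than $\delta s$ missing edges. If there is none, the procedure fails.
\item[Step 2.] While some missing edge $f$ meets $Z$, do the following. An {\em attempt} consists of one query at each $v\in f$, and it succeeds if the answers $g_v$ satisfy the hypothesis of Lemma \ref{move}. Make attempts until one succeeds, and then replace $C$ by the cycle given by that lemma.
\end{description}

Each replacement in Step 2 removes a missing edge that meets $Z$. It creates at most $4r^2$ missing edges, none of which meets $Z$. So the edges $f$ treated in Step 2 are distinct missing edges of the cycle found in Step 1. The round ends with fewer than $4r^2\delta s\leq s/2$ missing edges, all disjoint from $Z$.

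It follows that $s<\delta n$ and $|Z|\leq 2r\delta n$ throughout, so the size conditions of Lemmas \ref{reduce} and \ref{move} hold. Also, the number of rounds is at most
\[
R=\left\lceil\frac{\log n}{\log(1/(4r^2\delta))}\right\rceil=o(\log n).
\]
Given the past, an attempt fails with probability at most $r^2(|Y|+r^2)/(n-1)$, where $Y$ is as in Lemma \ref{move}. As $|Y|\leq 2r|Z|$, this is at most some $\gamma=O(\delta)=o(1)$. In particular Step 2 terminates almost surely.

Each value of $s$ occurs in at most one round. By Lemma \ref{reduce} with $t=\delta s$, the probability that Step 1 ever fails is therefore at most
\[
\sum_{s=1}^{n}\Bigl(\ee^{-n}+(B/k^\delta)^s\Bigr)=o(1).
\]
Thus w.h.p.\ the procedure ends with a cycle that has no missing edges.

\subsection{Counting the queries}

Fix a vertex $v$ and put $j=\lfloor d/3\rfloor=\Theta(\log n)$. There are three kinds of query at $v$. We show that, with probability $1-o(1/n)$, there are at most $j$ of each kind. We use the standard bound $\Pr(X\geq a)\leq(\ee\,\E X/a)^a$ for a binomial random variable $X$.

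\paragraph{Lists.} The vertex $v$ supplies lists in at most one round, because afterwards it belongs to $Z$. In that round it lies in at most two edges of $F$. This gives at most $2k\leq j$ queries.

\paragraph{Random edges.} In all we ask for at most $k\ell+RM=o(n\log n)$ random edges. The number of these queries that are made at $v$ is dominated by a binomial random variable with mean $o(j)$. So it exceeds $j$ with probability at most $(o(1))^j=o(1/n)$.

\paragraph{Attempts.} In each round $v$ lies in at most two of the edges treated in Step 2, so it takes part in at most $2R\leq j/2$ successful attempts altogether. If it takes part in $j$ or more attempts, then at least half of the first $j$ must fail. This has probability at most $\Pr(\Bin(j,\gamma)\geq j/2)\leq(2\ee\gamma)^{j/2}=o(1/n)$.

\medskip

By a union bound, w.h.p.\ no vertex receives more than $3j\leq d$ queries. The final cycle then lies in $\hat H_{n,d}$. This proves Theorem \ref{out}, and with it Theorem \ref{main}.\qed

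\section{Final remarks}

The same proof gives Kahn's theorem \cite{K1} that $H_{n,m}$ has a perfect matching w.h.p.\ when $r\mid n$ and $m\geq(1+\eps)n\log n/r$. Put $\ell=n/r$ and let ``cycle'' mean perfect matching. In Lemma \ref{fresh} we now have $|A|=n!/r!^\ell$, so again $|A|/N^\ell\geq n!/n^n\geq\ee^{-n}$. In Lemma \ref{switch}, any partition into edges $h_v\ni v$ will do. Nothing else changes.

Our argument does not give the hitting time theorems of \cite{K2} and \cite{LL}, since Lemma \ref{couple} needs every degree to be of order $\log n$.

\end{document}
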